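# A short proof of the Ingram conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Barge, Bruin and Štimac that tent maps with different slopes in $[1,2]$ have non-homeomorphic inverse limits. The slope is recovered as a growth rate along the ray of the fixed point $0$.

## 1. Introduction

For $1\le s\le 2$ let
$$T(u)=T_s(u)=s\min\{u,\,2-u\},\qquad X_s=\{(x_0,x_1,\dots): x_i\in[0,2],\ T(x_{i+1})=x_i\}.$$
On $[0,2]$ this is the usual tent map of $[0,1]$, rescaled so that its turning point is $c=1$. We use the same formula for $T$ on all of $\mathbb R$.

**Theorem (Ingram conjecture).** *If $1\le s<\tilde s\le 2$, then $X_s$ and $X_{\tilde s}$ are not homeomorphic.*

**Previous results.** Kailhofer [4] proved this for periodic turning points, and Block, Jakimovik, Kailhofer and Keesling [3] simplified her proof. Štimac [6] treated finite critical orbits, and Raines and Štimac [5] treated non-recurrent ones. The full theorem is due to Barge, Bruin and Štimac [2], and I know of no other proof for all slopes.

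The proof in [2] quotes [6] for finite critical orbits. For infinite orbits it first bounds the link-symmetric arcs of the ray. It then shows that a homeomorphism shifts the indices of a distinguished sequence of folds, extends this to all folds by a further induction, and so recovers the whole folding pattern.

**What is new.** The theorem is the same, but the proof is shorter and quotes no classification result. There are three changes.

1. The reconstruction of the folding pattern is replaced by a comparison of growth rates. A homeomorphism would give a sequence $m_k$ with $\mathrm{const}\cdot\tilde s^{\,k}\le m_k\le\mathrm{const}\cdot s^k$ (§3). No chains, links or folding patterns are needed.
2. For infinite critical orbits, we prove the required rigidity for all approximate local symmetries of $T^n$, not only for reflections of an interval onto itself. The stronger statement has a simpler induction, which ends in two linear inequalities (§4). It replaces the analysis of hooks and approximate periodicity in [2, Proposition 3.6].
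3. Finite critical orbits are handled by a short direct argument on a circle (§5), in place of [6].

**Borrowed ideas.** From [2] I take the use of symmetric arcs of the ray, the idea of inducting on the iterate at a scale set by a closest precritical point, and the reduction to $s>\sqrt2$. Approximate symmetry up to reparametrization appears in [1]. Lemmas 1 and 3(a) are classical, and their proofs are included. I do not reprove the second theorem of [2], on pseudo-isotopy.

**Notation.** Put $c_j=T^j(c)$, $P=\{c_1,c_2,\dots\}$ and $I=[c_2,c_1]=[s(2-s),s]$. Then $T(I)=I$. A *lap* is a maximal interval of monotonicity. Objects belonging to $\tilde s$ carry a tilde.

## 2. The ray and the standard reduction

Let $1<s\le2$. Define $F:[0,\infty)\to[0,s]$ by
$$F(t)=T^n(t/s^n)\qquad\text{for any } n\ge0 \text{ with } t\le s^{n+1}. \tag{1}$$
This does not depend on $n$. The function $F$ is piecewise linear with slopes $\pm1$, and $F(st)=T(F(t))$. Hence
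$$\gamma(t)=\big(F(t),F(t/s),F(t/s^2),\dots\big)$$
is a continuous injection of $[0,\infty)$ into $X_s$. Its image $R$ is the *ray*. The *core* $K_s$ consists of the points of $X_s$ with all coordinates in $I$.

**Lemma 1.**

(a) *The ray is dense in $X_s$. If $s<2$, then $R=X_s\setminus K_s$, this set is an open path component, and $\gamma$ is a homeomorphism onto it.*

(b) *If $s>\sqrt2$, then $K_s$ is indecomposable, that is, not a union of two proper subcontinua.*

(c) *If $s\le\sqrt2$, then $K_s$ is the union of two copies of $X_{s^2}$ that meet only in the initial points of their rays.*

*Proof.* (a) Every $x\in X_s$ has all coordinates in $[0,s]$, so it agrees with $\gamma(s^nx_n)$ in coordinates $0,\dots,n$. This gives density.

Let $s<2$, so that $0<c_2<1$. The coordinates of $\gamma(t)$ tend to $0$, so $R$ misses $K_s$. If $x\notin K_s$, then $x_n<c_2$ for some $n$. Since $T(I)=I$, all later coordinates are also below $c_2$, and hence $x=\gamma(s^nx_n)$. Thus $R=X_s\setminus K_s$ is open and $\gamma^{-1}$ is continuous.

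A path from $R$ to $K_s$ would cover a whole tail of the ray in every time interval just before it first reaches $K_s$. This contradicts continuity, because $F([s^n,s^{n+1}])=I$ for all $n\ge1$.

(b) Let $e=2s/(s+1)$ be the fixed point in $I$. The number $c_3-e$ has the sign of $2-s^2$, so here $T^3[c,e]=[c_3,c_1]$ is a neighbourhood of $e$. Also $T^2[e,c_1]\supset[e,c_1]$, and $T^2$ stretches $[c,e]$ linearly about $e$. So some iterate of $[c,e]$ contains $[c,c_1]$, and the next one equals $I$.

Suppose $K_s=A\cup B$, with $A,B$ proper subcontinua and $(e,e,\dots)\in A$. For large $n$, their projections $A_n,B_n$ to coordinate $n$ are proper subintervals of $I$. By the previous paragraph, $c\notin A_n$ for large $n$. Hence eventually $|A_{n+1}|=|A_n|/s$, and $A_n$ shrinks to $e$. Then $B_n$ contains both endpoints of $I$, a contradiction.

(c) Now $c_3\ge e$, so $T$ interchanges $[c_2,e]$ and $[e,c_1]$. Thus $K_s$ is the union of two copies of $\varprojlim([c_2,e],T^2)$ that meet only in $(e,e,\dots)$. The map $u\mapsto(e-u)/(e-1)$ conjugates $T^2|[c_2,e]$ to $T_{s^2}|[0,s^2]$ and sends $e$ to $0$. ∎

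**Lemma 2.** *It suffices to prove the theorem for $\sqrt2<s<\tilde s<2$.*

*Proof.* Let $h:X_{\tilde s}\to X_s$ be a homeomorphism, with $s<\tilde s$. The space $X_1$ is an arc, and $X_2=K_2$ is indecomposable. For intermediate slopes the space is decomposable (cut the ray at $\gamma(1)$) and not path connected. So $1<s<\tilde s<2$.

A dense path-connected set lies in every open path component. Hence $h$ maps ray onto ray, and so core onto core.

Suppose $s\le\sqrt2$. Lemma 1(b,c) gives $\tilde s\le\sqrt2$, so $s^2<2$. The rays of the two copies of $X_{s^2}$ in $K_s$ therefore form a line, which is an open path component of $K_s$. The corresponding two rays in $K_{\tilde s}$ form a dense path-connected set, so $h$ sends their junction point into that line. After sliding along a compact part of the line, we get a homeomorphism of the cores that sends junction to junction.

In each core, the two copies are the closures of the components of the complement of the junction. Therefore $X_{s^2}\cong X_{\tilde s^2}$. Repeat until the smaller slope exceeds $\sqrt2$. ∎

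**From now on all slopes lie in $(\sqrt2,2)$.**

## 3. The slope as a growth rate

An *$(n,\varepsilon)$-match* is a homeomorphism $g$ between two compact intervals of $\mathbb R$ such that
$$|T^n(g(u))-T^n(u)|\le\varepsilon\qquad\text{for all $u$ in the domain of $g$.}$$
Inverses and restrictions of $(n,\varepsilon)$-matches are again $(n,\varepsilon)$-matches. The next lemma shows that matches are almost isometries, uniformly in $n$.

**Lemma 3.** *There is $C=C(s)\ge1$ such that for all $n\ge0$:*

(a) *$T^n$ has at most $Cs^n$ laps;*

(b) *every $(n,\varepsilon)$-match satisfies $\big|\,|g(u)-g(v)|-|u-v|\,\big|\le2C\varepsilon$.*

*Proof.* (a) Let $\ell_n$ count the laps of $T^n$ on $[0,2]$, which contains all turning points. The turning points $1/s,\,1,\,2-1/s$ of $T^2$ are more than $1/4$ apart. So a lap of $T^n$ whose image has length $l$ splits into at most $2+4l$ laps of $T^{n+2}$. These lengths sum to $2s^n$, so $\ell_{n+2}\le2\ell_n+8s^n$. Since $s^2>2$, the sequence $\ell_n/s^n$ is bounded.

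(b) On each lap of $T^n|[u,v]$, the variation of $T^n\circ g$ is at least that of $T^n$ minus $2\varepsilon$. Summing gives
$$s^n|g(u)-g(v)|\ge s^n|u-v|-2\varepsilon Cs^n.$$
Now apply the same argument to $g^{-1}$. ∎

Fix $\lambda$ with $2/s^2<\lambda<1$, and note that $\lambda<c<\lambda s$. The following is the only rigidity statement we need. It is proved in §4 when $P$ is infinite and in §5 when $P$ is finite.

**Proposition 4.** *There are $\varepsilon>0$ and $n_0$ such that, for $n\ge n_0$ and $0\le z\le\lambda$, no decreasing $(n,\varepsilon)$-match maps $[z,\lambda s]$ into $[0,z]$ and fixes $z$.*

**Proof of the Theorem.** Let $h:X_{\tilde s}\to X_s$ be a homeomorphism. It maps ray onto ray, so $h\circ\tilde\gamma=\gamma\circ\phi$ for an increasing homeomorphism $\phi$ of $[0,\infty)$. Put $m_k=\phi(\tilde s^{\,k})$.

*Lower bound.* The function $f=\tilde F\circ\phi^{-1}$ is the zeroth coordinate of $h^{-1}\circ\gamma$. It is uniformly continuous, because $F$ is Lipschitz and $X_s$ is compact. Choose $\beta>0$ so that $f$ oscillates by at most $1/(2\tilde C)$ on intervals of length $\beta$.

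By (1) and Lemma 3(a), $f|[0,m_k]$ has variation $\tilde s^{\,k}$ and at most $\tilde C\tilde s^{\,k}$ laps. Cutting $[0,m_k]$ at the turning points and at the multiples of $\beta$ gives
$$\tilde s^{\,k}\le\frac{\tilde C\tilde s^{\,k}+m_k/\beta}{2\tilde C},\qquad\text{that is,}\qquad m_k\ge\tilde C\beta\,\tilde s^{\,k}.$$

*Upper bound.* For $\tilde s^{\,k}\le t\le\tilde s^{\,k+1}$, the $k$th coordinates of $\tilde\gamma(t)$ and $\tilde\gamma(2\tilde s^{\,k}-t)$ are symmetric about $1$. So these two points agree in coordinates $0,\dots,k-1$. The map
$$\psi_k(t)=\phi\big(2\tilde s^{\,k}-\phi^{-1}(t)\big)$$
is decreasing, sends $[m_k,m_{k+1}]$ into $[0,m_k]$, and fixes $m_k$. Take $\varepsilon$ and $n_0$ from Proposition 4. By uniform continuity of $h$, for all large $k$ we have $|F\circ\psi_k-F|\le\varepsilon$ on $[m_k,m_{k+1}]$.

For such $k$ and all $n\ge n_0$,
$$m_k\le\lambda s^n\quad\Longrightarrow\quad m_{k+1}\le\lambda s^{n+1}.\tag{2}$$
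Indeed, otherwise (1) shows that $u\mapsto s^{-n}\psi_k(s^nu)$, on $[m_k/s^n,\lambda s]$, is a match forbidden by Proposition 4.

Fix one such $k$, choose $n\ge n_0$ with $m_k\le\lambda s^n$, and iterate (2). This gives $m_{k+l}\le\lambda s^{n+l}$ for all $l\ge0$. Comparing with the lower bound yields $\tilde s\le s$, a contradiction. ∎

## 4. Infinite critical orbit

**Lemma 5.** *Suppose $P$ is infinite. For every $\delta_0>0$ there is $\varepsilon>0$ such that, for all $n\ge0$, every $(n,\varepsilon)$-match $g$ defined on $[c-\delta_0,c+\delta_0]$ satisfies $|g(c)-c|<\delta_0$.*

This gives Proposition 4 for infinite $P$. Take $\delta_0=\min\{1-\lambda,\lambda s-1\}$. A match as in the proposition would be defined on $[c-\delta_0,c+\delta_0]$ and would have $g(c)\le z\le c-\delta_0$.

The idea of the proof is as follows. By induction, a match nearly preserves isolated preimages of $c$, together with the time they take to reach $c$. Two such preimages, placed symmetrically about $c$, then pin down $c$ itself.

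*Proof.* **Constants.** A point $u$ has *order* $j\ge0$ if $T^j(u)=c$. Since $c$ is not periodic, a point has at most one order. The turning points of $T^j$ are the points of order less than $j$. Call an order *low* if it is less than $20$, and *high* otherwise. Note that $s^{20}>1000$.

For $N\ge20$, let $\zeta$ be the distance from $c$ to the nearest point with order in $\{1,\dots,N\}$. Then $\zeta\le2s^{-N}$, because $T^N$ is monotone on $[c,c+\zeta]\subset[0,2]$. Fix $N$ so large that $\delta:=50\zeta\le\delta_0$ and
$$\text{distinct points of low order are more than }1000\zeta\text{ apart.}\tag{3}$$
Put $r_j=2\delta s^{-j}$, so that $r_j<\zeta/10$ for high $j$. We claim that
$$\text{for }j\le N,\text{ distinct points of order}\le j\text{ are more than }10r_j\text{ apart.}\tag{4}$$
Let $u,v$ be neighbours among these points. Since $T^j$ is injective between them, their orders differ. Say $u$ has order $i$ and $v$ has order $i+l$, with $l\ge1$. Then $T^i(v)$ has order $l$, and
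$$s^j|u-v|\ge s^l\,|c-T^i(v)|>1000\zeta .$$
The last inequality holds by (3) if $l$ is low, and by the definition of $\zeta$ if $l$ is high. This proves (4).

Choose $0<\eta<\zeta$ so that
$$c_1,\dots,c_{N+1}\text{ are pairwise more than }4\eta\text{ apart.}\tag{5}$$
Put $\tau=\eta s^{-N}$ and $\varepsilon=\tau/(2C)$. We prove the following by strong induction on $n\ge0$.

> $(H_n)$ Every $(n,\varepsilon)$-match $g$ defined on $[c-\delta,c+\delta]$ satisfies $|g(c)-c|\le\eta$.

The argument also covers $n=0$, where it uses no induction hypothesis.

Let $g$ be such a match. For $|t|\le\delta$ put
$$x(t)=c+t,\qquad y(t)=g(c)\pm t,\qquad x_j=T^j\circ x,\qquad y_j=T^j\circ y,$$
where the sign is the orientation of $g$. Lemma 3(b) gives $|g(c+t)-y(t)|\le\tau$.

Call $t\in[-\delta,\delta]$ an *$x$-cut of order $j$* if $x_j(t)=c$, and define *$y$-cuts* in the same way. The $x$-cuts of each order are symmetric about $0$. By (3), the only low $x$-cut is $0$, and there is at most one low $y$-cut.

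**Step 1: isolated cuts correspond.** *Let $1\le j\le N$ and $B=[t-r_j,t+r_j]\subset[-\delta,\delta]$. Suppose that $t$ is a cut of order $j$ for one of $x,y$, and that the other has no cut of order $<j$ in $B$. Then $|x_j(t)-y_j(t)|\le2\eta$.*

Put $v=T^j\circ g\circ x$, so that $|v-y_j|\le s^j\tau\le\eta$. If $j\ge n$, then $|v-x_j|\le s^{j-n}\varepsilon\le\eta$, and we are done.

Let $j<n$. By (4) and the hypothesis, $T^j$ is affine on both $x(B)$ and $y(B)$. Let $B'$ be $B$ shortened by $\tau$ at each end. Then $g(x(B'))\subset y(B)$, so $x_j$ and $v$ are injective on $B'$. Hence $G=v\circ(x_j|B')^{-1}$ is an $(n-j,\varepsilon)$-match. Since $s^jr_j=2\delta$ and $2\eta<\delta$, its domain contains the closed $\delta$-neighbourhood of $x_j(t)$, and its range contains that of $y_j(t)$.

- If $x_j(t)=c$, then $(H_{n-j})$ for $G$ gives $|v(t)-c|\le\eta$. So $|y_j(t)-c|\le2\eta$.
- If $y_j(t)=c$, then $(H_{n-j})$ for $G^{-1}$ gives $t'\in B'$ with $v(t')=c$ and $|x_j(t')-c|\le\eta$. Moreover
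$$|x_j(t')-x_j(t)|=|y_j(t')-y_j(t)|=|y_j(t')-v(t')|\le\eta .$$
So $|x_j(t)-c|\le2\eta$.

**Step 2: a window in which $x$ folds only once.** Since there is at most one low $y$-cut, we can choose $\rho\in\{\zeta,10\zeta\}$ so that no low $y$-cut satisfies $\rho/4\le|t|\le2\rho$.

Let $k$ be least such that there is an $x$-cut $p$ of order $k$ with $0<p\le\rho+6r_k$. The cut $\zeta$ is a candidate, so $20\le k\le N$ and $p\ge\zeta$. Put
$$W=\{t:|t|\le\rho+7r_k\}\subset[-2\rho,2\rho].$$
For high $j$, the $r_j$-neighbourhood of $W$ lies in $[-\delta,\delta]$, as Step 1 requires. For $j<k$ we have $7r_k+r_j\le6r_j$, since $s>7/5$. So the minimality of $k$ gives:
$$\text{for }j<k,\text{ the only $x$-cut of order}\le j\text{ within }r_j\text{ of }W\text{ is }0.\tag{6}$$
In particular $x_k$ turns in $W$ only at $0$, and
$$|x_k(t)-c|=s^k\big|\,|t|-p\,\big|\qquad(t\in W).\tag{7}$$

**Step 3: $y$ also folds exactly once.** *There is exactly one $y$-cut $a\in W$ of order less than $k$, and $|a|<\rho/4$.*

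First, every $y$-cut $t\in W$ of high order $j<k$ satisfies $|t|\le r_j$. Otherwise, by (6), $x$ has no cut of order $\le j$ in $[t-r_j,t+r_j]$. Then $x_j$ is affine and avoids $c$ there, so $|x_j(t)-c|>s^jr_j=2\delta$. This contradicts Step 1. Together with the choice of $\rho$, this shows that all $y$-cuts in $W$ of order $<k$ lie in $(-\rho/4,\rho/4)$.

Suppose there is no such cut. Then $y_k$ is affine on $W$, while Step 1 gives $|y_k(\pm p)-c|\le2\eta$. Hence $2s^kp\le4\eta$, which is false.

So let $a$ be such a cut of least order $i$. Then $y_i$ is affine on $W$, so $y_{i+1}$ is symmetric about $a$ there. Any other such cut $b$ has order $j>i$, and $j$ is high because there is at most one low $y$-cut. Its mirror image $2a-b$ lies in $W$ and is a second $y$-cut of order $j$. Both then lie in $[-r_j,r_j]$, contradicting (4).

**Step 4: the two folds coincide.** Reversing the parameter $t$ if necessary, assume $a\ge0$. By Step 3, $y_k(t)=c_{k-i}\pm s^k|t-a|$ on $W$. So for some real $q$,
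$$|y_k(t)-c|=s^k\big|\,|t-a|-q\,\big|\qquad(t\in W).\tag{8}$$
Put $\theta=2\eta s^{-k}$, so that $\theta<r_k$. Step 1 at the $x$-cut $-p$ gives
$$|p-q+a|\le\theta.\tag{9}$$
We claim that also
$$|p-q-a|\le\theta.\tag{10}$$
If $p>a+r_k$, this is Step 1 at the $x$-cut $p$. Otherwise, (9) gives $q>0$ and
$$r_k<p-\theta\le a+q\le p+2a+\theta\le3a+2r_k<\rho .$$
Then $a+q$ is a $y$-cut of order $k$, Step 1 applies to it by (6), and (7) yields (10).

From (9) and (10) we get $a\le\theta$ and $|p-q|\le\theta$. By (7) and (8), $|c_k-c|=s^kp$ and $|c_{k-i}-c|=s^kq$. Hence
$$|c_{k+1}-c_{k-i+1}|=s^{k+1}|p-q|\le4\eta ,$$
and (5) forces $i=0$. Thus $y(a)=c$, and $|g(c)-c|=|y(0)-y(a)|=a\le\theta<\eta$. This proves $(H_n)$. Since $\eta<\delta\le\delta_0$, the lemma follows. ∎

## 5. Finite critical orbit

We now prove Proposition 4 when $P$ is finite. Put $L=2-2/s$. Since $1/s<2/s^2<\lambda<1$, we can choose $\mu>0$ with
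$$\lambda s/2\ge1/s+2\mu,\qquad\lambda\le1-\mu,\qquad2\lambda(s-1)\ge L+\mu .$$
Choose $\varepsilon>0$ so that $2C\varepsilon\le\mu$ and distinct points of $P$ are more than $4\varepsilon$ apart. Choose $n_0\ge2$ with $2s^{-n_0}<\mu$. Suppose that $g$ is a match as in the proposition.

**Step 1: closing up to a circle.** By Lemma 3(b), $|g(u)-(2z-u)|\le\mu$. Since $g(\lambda s)\ge0$ and $z\le\lambda$, this gives
$$1/s+\mu\le z\le1-\mu\tag{11}$$
and $\lambda s-g(\lambda s)\ge L$. So there is $w$ with $g(w)=w-L$. It satisfies $|w-z-L/2|\le\mu/2$, and hence $1<w<2-1/s$.

We have $T^2(u)=s^2u$ on $[0,1/s]$ and $T^2(u)=s^2(u-L)$ on $[1,2-1/s]$. So on $[w-L,w]$ the function $T^2$ rises to $c_1$ at $1/s$, falls to $c_2$ at $1$, and rises back to its initial value.

Identify the endpoints of this interval to get a circle $\Sigma$. For $j\ge2$, $T^j$ induces a surjection $f_j:\Sigma\to I$ whose values at turning points lie in $P$. The map $g|[z,w]$ and its inverse together form an orientation-reversing homeomorphism of $\Sigma$, which we still call $g$. It fixes $z$, and $|f_n\circ g-f_n|\le\varepsilon$.

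**Step 2: making the symmetry exact.** The finite set $f_n^{-1}(P)$ cuts $\Sigma$ into *edges*, each of length at most $2s^{-n}$. The map $f_n$ sends each edge affinely onto a *gap*, meaning an interval between consecutive points of $P$. If $b_E$ is the midpoint of an edge $E$, then $g(b_E)$ lies in the interior of an edge $E^*$ over the same gap.

The map $E\mapsto E^*$ is injective. Indeed, suppose $D^*=E^*$. On the part of this edge between $g(b_D)$ and $g(b_E)$, the function $f_n$ stays within $\varepsilon$ of the midpoint of the gap. So on an arc from $b_D$ to $b_E$ it stays within $2\varepsilon$ of that midpoint, and misses $P$. Hence $D=E$.

Thus $E\mapsto E^*$ is a bijection of the edges that preserves lengths and reverses their cyclic order. It is therefore induced by an isometric reflection $\bar g$ of $\Sigma$.

The functions $f_n$ and $f_n\circ\bar g$ map each edge affinely onto the same gap. They agree at any vertex between edges over different gaps, and such a vertex exists because $c_2<c_3<c_1$. Proceeding edge by edge, we get
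$$f_n\circ\bar g=f_n.\tag{12}$$
Finally, $z$ lies between the midpoints of two adjacent edges $D,E$. Both $z=g(z)$ and $\bar g(z)$ lie in $D^*\cup E^*$, so
$$\operatorname{dist}(z,\bar g(z))\le4s^{-n}<2\mu.\tag{13}$$

**Step 3: cancelling $T$.** *If $j\ge2$ and $f_{j+1}\circ\bar g=f_{j+1}$, then $f_j\circ\bar g=f_j$.*

Put $x=f_j$ and $y=f_j\circ\bar g$. Since $T\circ x=T\circ y$, we have $|x-c|=|y-c|$. The finite nonempty set $x^{-1}(c)$ cuts $\Sigma$ into arcs, and on each of them either $y=x$ or $y=2-x$.

Suppose there is an arc of the second kind. Both $x$ and $y$ turn at a point where $|x-c|$ is largest on this arc. Their values there are distinct points of $P$ with the same image under $T$. So $c$ is not periodic, which means that $c\notin P$.

Consequently neither $x$ nor $y$ turns at a point of $x^{-1}(c)$. Both $x-c$ and $y-c$ change sign at each such point, so every arc is of the second kind. Then $I=2-I$. This is false, because $c_1+c_2=s(3-s)>2$. So all arcs are of the first kind, as claimed.

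**Conclusion.** By (12) and Step 3, $f_2\circ\bar g=f_2$. So the reflection $\bar g$ fixes $1/s$ and $1$, the unique maximum and minimum points of $f_2$. By (11), it moves $z$ by at least $2\mu$, contradicting (13). This completes the proof of Proposition 4, and of the Theorem. ∎

## References

[1] A. Anušić, H. Bruin, J. Činč, *The Core Ingram Conjecture for non-recurrent critical points*, arXiv:1512.07073.

[2] M. Barge, H. Bruin, S. Štimac, *The Ingram conjecture*, Geom. Topol. **16** (2012), 2481–2516. The numbering and description used here follow arXiv:0912.4645.

[3] L. Block, S. Jakimovik, L. Kailhofer, J. Keesling, *On the classification of inverse limits of tent maps*, Fund. Math. **187** (2005), 171–192.

[4] L. Kailhofer, *A classification of inverse limit spaces of tent maps with periodic critical points*, Fund. Math. **177** (2003), 95–120.

[5] B. Raines, S. Štimac, *A classification of inverse limit spaces of tent maps with a nonrecurrent critical point*, Algebr. Geom. Topol. **9** (2009), 1049–1088.

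[6] S. Štimac, *A classification of inverse limit spaces of tent maps with finite critical orbit*, Topology Appl. **154** (2007), 2265–2281.
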